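# Four solutions suffice: an elementary proof of Freitag's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitag proved that if any four distinct generic solutions of a rational difference equation are independent, then any number of them are. His proof uses the model theory of difference fields and the classification of finite simple groups. We give a direct proof from textbook algebra. A relation among solutions produces a finite-dimensional Lie algebra of vector fields, and four equally spaced points on the flow of a field $v$ with $(\operatorname{ad}v)^3=0$ are then dependent. We also show that four is optimal in every dimension.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero with an endomorphism $\sigma$. A *$\sigma$-variety* is an irreducible $k$-variety $X$ with a dominant rational map $\phi:X\dashrightarrow X^\sigma$.

An irreducible closed subvariety $Y\subseteq X^n$ is *invariant* if $\phi^{\times n}$ restricts to a dominant rational map $Y\dashrightarrow Y^\sigma$. It is *non-diagonal* if it dominates each factor and lies in no diagonal $\{x_i=x_j\}$.

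**Theorem** (Freitag [F, Theorem 1]). *If some power $X^n$ has a proper non-diagonal irreducible invariant subvariety, then so does $X^4$.*

### Previous work

The only earlier proof I know is Freitag's. It combines semi-minimal analysis, the Chatzidakis–Hrushovski dichotomy [CH] and the binding groups of Kamensky–Moosa [KM] to produce a 4-transitive pseudofinite permutation group. That group is excluded by the classification of finite 3-transitive groups, which rests on the classification of finite simple groups. Freitag suggests that a pseudofinite O'Nan–Scott analysis might replace this last step [F, §4].

The differential analogue was proved earlier by Freitag, Jaoui and Moosa [FJM]. Their proof uses the Zilber trichotomy, binding groups, and Knop's classification of multiply transitive algebraic group actions.

### What is new

We prove the theorem at full strength without any of these results. We use no model theory, Galois theory or permutation group theory. Beyond the basic language of varieties, the inputs are:

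* linear disjointness, regular field extensions and derivations [L, Ch. VIII];
* Krull's theorem that $\bigcap_r\mathfrak m^r=0$ for a proper ideal of a Noetherian domain [AM, Ch. 10];
* three facts on Lie algebras over $k$ [H, §§5, 16, 20]: a semisimple algebra is the direct sum of its simple ideals; Borel subalgebras are conjugate under the connected group of inner automorphisms; and a Borel subalgebra of a simple algebra normalizes exactly one line, the highest root space.

Assume that any four distinct solutions are independent. The proof has three steps.

1. A relation among solutions gives a nonconstant invariant function on $X$ after base extension (§4).
2. Such a function gives a $\sigma$-stable Lie algebra $\mathfrak g$ of rational vector fields with $\dim X<\dim\mathfrak g<\infty$ (§5).
3. A flow in $\mathfrak g$ gives four dependent solutions (§6).

Step 1 adapts the jet argument of Pillay and Ziegler [PZ], applied to pairs of solutions as in [F, §5]. Step 2 is an algebraic form of the Lie–Scheffers construction for superposition rules (see [CGM]). Lemma 1 is a variant of an exchange lemma in [FJM, §3]. All of these are proved here. Step 3 is the new idea that replaces the classification.

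Section 7, which is not needed for the proof, shows that four is optimal in every dimension. This answers a question in [F, §5.3]. We do not treat the separate results of [F] on the degree of nonminimality.

## 2. Solutions

Put $d=\dim X$ and $K=k(X)$. We may assume $d\ge1$.

A *difference field* is a field $M\supseteq k$ with an endomorphism extending $\sigma$. Its *constants* are the elements of its fixed field $\operatorname{Fix}(M)$. For example, $K$ is a difference field under $h\mapsto h^\sigma\circ\phi$.

A *solution* is a point $a\in X(M)$ that is generic over $k$ and satisfies $\sigma(a)=\phi(a)$. Solutions $a_1,\dots,a_n$ are *independent* if $(a_1,\dots,a_n)$ is generic in $X^n$ over $k$. Consider the condition

> $(C_n)$: any $n$ distinct solutions, in any difference field, are independent.

If $Y\subseteq X^n$ is non-diagonal and invariant, its projections are $n$ distinct solutions in $k(Y)$ with locus $Y$. Conversely, the locus $Y$ of a tuple $a$ of distinct solutions is non-diagonal. It is invariant because $\phi^{\times n}(a)=\sigma(a)$ lies on $Y^\sigma$ and $a$ is algebraic over $k(\phi^{\times n}(a))$.

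So the theorem says that **$(C_4)$ implies $(C_n)$ for all $n$.** Passing from $Y$ to $Y\times X$ shows that $(C_{n+1})$ implies $(C_n)$.

**We may assume that $\sigma$ is an automorphism of $k$.** By a direct limit, every difference field embeds in one on which $\sigma$ is bijective. There, let $a$ be an independent tuple of solutions. By dominance, $\sigma^j(a)$ is generic in $(X^n)^{\sigma^j}$ over $k$, so $a$ is generic over $\sigma^{-j}(k)$. Hence replacing $k$ by $\bigcup_j\sigma^{-j}(k)$ changes neither the solutions nor their independence.

Call a difference field *small* if it has finite transcendence degree over $k$. We extend $\sigma$ to algebraic closures whenever convenient. We need three standard tools.

**(A) Copies.** Let $E$ be an algebraically closed difference field with $\sigma(E)=E$. The equality is automatic if $E$ is small. For difference fields $A,B\supseteq E$, the ring $A\otimes_EB$ is a domain on which $\sigma$ is injective, so its fraction field is a difference field.

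With $E=k$, this defines the difference fields $L(X^n)$. With $A=B=E(a)$, for a tuple $a$ of solutions, it gives a second tuple $a'$, called a *copy of $a$ over $E$*. We have $E(a)\cap E(a')=E$, and an $E$-automorphism exchanges $a$ and $a'$.

**(B) Constants.** *If $B\subseteq A\subseteq M$ are difference fields, then $A$ and $B\operatorname{Fix}(M)$ are linearly disjoint over $B\operatorname{Fix}(A)$.*

Indeed, take a shortest $A$-linear relation among given constants of $M$, with one coefficient equal to $1$. Applying $\sigma$ and subtracting shows that all its coefficients are constants. So $A$ and $\operatorname{Fix}(M)$ are linearly disjoint over $\operatorname{Fix}(A)$. The tower property gives the claim.

**(C) Flows.** Let $v$ be a $k$-derivation of $M$ commuting with $\sigma$. Let both act coefficientwise on $M((t))$. Then $T=\exp(tv)$ is a $k$-automorphism of $M((t))$ commuting with $\sigma$. If $a\in X(M)$ is a solution and $v$ is nonzero on $k(a)$, then the points $T^ja$, $j\in\mathbb Z$, are solutions. They are distinct because $T^jh=h+jt\,v(h)+\cdots$.

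Finally, recall that a subspace of $M^s$ is defined over a subfield exactly when its reduced row echelon basis has entries in that subfield.

## 3. Two lemmas

**Throughout §§3–6 we assume $(C_4)$.**

**Lemma 1.** *Let $a\in X(M)$ be a solution and $E\subseteq M$ a small difference subfield. Let $L\supseteq k$ be a field and $f\in L(X)\setminus L$. If $f(a)$ is algebraic over $LE$ in $\operatorname{Frac}(L\otimes_kM)$, then $a$ is algebraic over $E$.*

*Proof.* We may assume that $M$ and $E$ are algebraically closed. Take a copy $a'$ of $a$ over $E$ and work in $\operatorname{Frac}(L\otimes_kE(a,a'))$. The extension $E(a)/E$ is regular, hence so is $LE(a)/LE$. Thus $f(a)\in LE$, and exchanging $a$ and $a'$ gives $f(a)=f(a')$.

If $a\notin X(E)$, then $a\ne a'$. By $(C_2)$ the pair $(a,a')$ is generic over $k$, hence over $L$. So $f(a)\neq f(a')$, a contradiction. ∎

**Lemma 2.** *Every constant of $k(X^2)$ lies in $k$.*

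*Proof.* Write $k(X^2)=k(a,b)$ and suppose that $c=f(a,b)\notin k$ is a constant. By symmetry we may assume $c\notin k(a)$. Then for independent solutions $a,b_0,b_1,\dots$, the values $f(a,b_j)$ are algebraically independent over $k(a)$.

If $b$ is not algebraic over $k(a,c)$, take a copy $b'$ of $b$ over $\overline{k(a,c)}$. Then $a,b,b'$ are distinct and $f(a,b)=f(a,b')$. This contradicts $(C_3)$.

Otherwise, the $k(a)$-derivation $\partial/\partial c$ of $k(a,c)$ extends to a derivation $v$ of $k(a,b)$. It commutes with $\sigma$ on $k(a,c)$, hence on the algebraic extension $k(a,b)$. Put $b_j=\exp(jtv)b$. The solutions $a,b_0,b_1,b_2$ are distinct, and $f(a,b_j)=c+jt$. Thus
$$f(a,b_0)-2f(a,b_1)+f(a,b_2)=0,$$
which contradicts $(C_4)$. ∎

## 4. A relation gives an invariant function

**Proposition 3.** *If some $(C_n)$ fails, then there are a small difference field $L$ and a constant $f\in L(X)\setminus L$.*

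*Proof.* Take distinct dependent solutions $a_1,\dots,a_n$ with $n$ minimal. Put
$$E=\overline{k(a_3,\dots,a_n)},\qquad p=(a_1,a_2).$$
Each of $a_1,a_2$ is generic over $E$, but $p$ is not. Let $q=(q_1,q_2)$ be a copy of $p$ over $E$. The solutions $a_1,a_2,q_1,q_2$ are distinct, so $(C_4)$ shows that *$q$ is generic over $k(p)$*.

We show that the equations of $q$ over $E$ can be recovered from constants and Taylor expansions at $p$.

Put $M=E(p,q)$ and $R=k(X^2)$. The ring $S=M\otimes_kR$ is Noetherian, and its elements can be evaluated at $p$ and at $q$. Let $\mathfrak m\subset S$ be the kernel of evaluation at $p$. Let $I\subseteq\mathfrak m$ be the ideal generated by the elements of $E\otimes_kR$ that vanish at $p$. Then $I$ is nonzero and $\sigma$-stable, and it vanishes at $q$. It is prime because $E$ is algebraically closed.

Choose a finite-dimensional $k$-subspace $W\subset R$ such that $V=I\cap(M\otimes_kW)$ is nonzero. Krull's theorem in $S/I$ gives $\bigcap_r(I+\mathfrak m^r)=I$. As $W$ is finite-dimensional, for some $r$ we have
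$$V=\tau^{-1}(\bar I).\tag{1}$$
Here $\tau:M\otimes_kW\to S/\mathfrak m^r$ is the Taylor map, and $\bar I$ is the image of $I$ in $S/\mathfrak m^r$.

Any transcendence basis $z$ of $R/k$ gives local coordinates at the generic point $p$. So the monomials in $z-z(p)$ of degree less than $r$ form a basis $e$ of $S/\mathfrak m^r$, which we write as a row. In this basis, elements of $R$ have coordinates in $k(p)$. Since $\sigma(z)$ is also a transcendence basis, $\sigma(e)=eP$ for an invertible matrix $P$ over $k(p)$.

Adjoin a square matrix $U$ of indeterminates and set $\sigma(U)=P^{-1}U$. Put
$$M'=M(U),\qquad B=k(p,U).$$
The point $q$ is still generic over $B$. Extend scalars in (1) to $M'$ and use the basis $eU$, which is fixed by $\sigma$.

In this basis $\sigma$ acts coordinatewise. It preserves $\bar I$, so it fixes the reduced row echelon basis of $\bar I$. Hence $\bar I$ is defined over $\operatorname{Fix}(M')$. The map $\tau$ is defined over $B$. By (1), $V$ is defined over $B\operatorname{Fix}(M')$.

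Let $h_1,\dots,h_s$ be a $k$-basis of $W$. Since $V\neq0$ vanishes at $q$, the $h_i(q)$ are linearly dependent over $B\operatorname{Fix}(M')$. By (B), they are dependent over $B\operatorname{Fix}(B(q))$. They are independent over $B$, so $B(q)$ has a constant $f\notin B$.

Take $L=B$ if $f\in B(q_1)$, and $L=B(q_1)$ otherwise. ∎

## 5. An invariant function gives a Lie algebra

A *vector field* is a $k$-derivation $w$ of $K$. Since $K$ is algebraic over $\sigma(K)$, there is a unique vector field $\sigma_*w$ with
$$(\sigma_*w)\circ\sigma=\sigma\circ w.$$
The map $\sigma_*$ is injective and $\sigma$-semilinear, and it preserves brackets. Fix a transcendence basis $z_1,\dots,z_d$ of $K/k$.

**Proposition 4.** *Suppose that $L$ is a small difference field and $f\in L(X)\setminus L$ is a constant. Then there is a $\sigma_*$-stable $k$-Lie algebra $\mathfrak g$ of vector fields with $2d\le\dim_k\mathfrak g<\infty$.*

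*Proof.* Let $K_\infty=k(x_1,x_2,\dots)$ be generated by infinitely many independent solutions, and put $F=\operatorname{Fix}(K_\infty)$.

**The transcendence degree of $K_\infty/kF$ is finite.** Choose a small difference field $N$ that minimizes the transcendence degree of $N(X)=N(a)$ over $E=N\operatorname{Fix}(N(X))$. Suppose this degree were positive. By Lemma 1, the constant $f(a)$ would be transcendental over $LE$. Replacing $N$ by $\operatorname{Frac}(L\otimes_kN)$ would then lower the degree. So the degree is zero.

Apply this to each $x_i$. It follows that $M=N(x_1,x_2,\dots)$ is algebraic over $N\operatorname{Fix}(M)$. By (B),
$$r:=\operatorname{trdeg}(K_\infty/kF)\le\operatorname{trdeg}\bigl(M/k\operatorname{Fix}(M)\bigr)\le\operatorname{trdeg}(N/k)<\infty.$$

**Definition of $\mathfrak g$.** For a vector field $w$, let $\hat w$ be the derivation of $K_\infty$ that acts as $w$ on every $k(x_i)$. Put
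$$\mathfrak g=\{w:\hat w(F)=0\}.$$
This is a Lie algebra over $k$. It is $\sigma_*$-stable because $\widehat{\sigma_*w}\circ\sigma=\sigma\circ\hat w$.

**Upper bound.** Let $w_1,\dots,w_s\in\mathfrak g$ be linearly independent over $k$. Choosing points successively, we find $s$ points of $X(k)$ at which no nontrivial $k$-combination of the $w_l$ vanishes simultaneously. So the diagonal vector fields on $X^s$ are independent at one point, hence generically. Thus $\hat w_1,\dots,\hat w_s$ are independent over $K_\infty$. They are derivations of $K_\infty/kF$, so $s\le r$.

**Lower bound.** Choose a transcendence basis $b_1,\dots,b_r$ of $K_\infty/kF$, with dual derivations $\partial_l=\partial/\partial b_l$. The $b_l$ lie in $k(y)$, where $y=(x_1,\dots,x_m)$ for some $m$.

Let $i>m$ and $A=k(y,x_i)$. By (B), $A$ is algebraic over its subfield $k\operatorname{Fix}(A)(b_1,\dots,b_r)$. Hence $\partial_l(A)\subseteq A$. Also, $\partial_l$ commutes with the permutations of $x_{m+1},x_{m+2},\dots$, since these fix $b_1,\dots,b_r$ and preserve $kF$. Therefore
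$$\partial_l\bigl(z_\alpha(x_i)\bigr)=w_{l\alpha}(y,x_i)\qquad(i>m),$$
where the rational functions $w_{l\alpha}$ on $X^m\times X$ do not depend on $i$.

By Lemma 2 and (B), the $2d$ elements $z_\alpha(x_{m+1}),z_\alpha(x_{m+2})$ are algebraically independent over $kF$. So their Jacobian matrix
$$\bigl(\,w_{l\alpha}(y,x_{m+1})\ \big|\ w_{l\alpha}(y,x_{m+2})\,\bigr)$$
has rank $2d$. Choose $\eta\in X^m(k)$ such that every $w_{l\alpha}(\eta,x)$ is a well-defined rational function on $X$ and the rank remains $2d$ at $y=\eta$. Then the vector fields
$$w_l=\sum_\alpha w_{l\alpha}(\eta,x)\,\frac{\partial}{\partial z_\alpha}$$
span a space of dimension at least $2d$.

It remains to see that they lie in $\mathfrak g$. For a constant $c\in k(x_{m+1},x_{m+2},\dots)$, the equation $\partial_lc=0$ reads
$$\sum_{i>m}\sum_\alpha w_{l\alpha}(y,x_i)\,\frac{\partial c}{\partial z_\alpha(x_i)}=0.$$
Here $c$ does not involve $y$, so setting $y=\eta$ gives $\hat w_l(c)=0$. Shifting indices gives $\hat w_l(F)=0$. ∎

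## 6. A Lie algebra gives four dependent solutions

The model for this step is $\mathfrak{sl}_2$ acting on the projective line. The points $x,\ x+t,\ x+2t,\ x+3t$ on the flow of $\partial/\partial x$ have a fixed cross-ratio. We first find the analogue of $\partial/\partial x$ in an arbitrary Lie algebra.

**Lemma 5.** *Every nonzero finite-dimensional Lie algebra $\mathfrak g$ over $k$ contains an irreducible closed cone $Q\ne0$ such that:*

1. *every semilinear automorphism of $\mathfrak g$ preserves $Q$;*
2. *$(\operatorname{ad}v)^3=0$ for all $v\in Q$;*
3. *$Q\neq\mathfrak g$ unless $\mathfrak g$ is abelian.*

*Proof.* If the radical is nonzero, let $Q$ be the last nonzero term of its derived series. This is an abelian ideal, so even $(\operatorname{ad}v)^2=0$. Properties 1 and 3 are clear.

Otherwise $\mathfrak g=\bigoplus\mathfrak g_i$ with each $\mathfrak g_i$ simple. Let $Q_i\subset\mathfrak g_i$ be the union of the lines normalized by some Borel subalgebra of $\mathfrak g_i$. It is the union of the translates of a highest root space under a connected group, so it is irreducible. Let $Q$ be the closure of $\prod Q_i$. This definition is intrinsic, which gives 1.

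If the highest root has height $h$, then bracketing with a highest root vector raises heights by $h$. All heights lie in $[-h,h]$, which gives 2. Property 3 follows because $\mathfrak g$ has elements that are not ad-nilpotent. ∎

**Proposition 6.** *There is no $\sigma_*$-stable $k$-Lie algebra $\mathfrak g$ of vector fields with $d<\dim_k\mathfrak g<\infty$.*

*Proof.* Suppose there is one. Identify it with $k^s$ using a basis $w_1,\dots,w_s$, and take $Q$ from Lemma 5.

**The four solutions.** In coordinates, $\sigma_*$ is $\xi\mapsto P\sigma(\xi)$ for some $P\in\mathrm{GL}_s(k)$. It preserves $Q$, so $P^{-1}Q=Q^\sigma$. Let $\lambda$ be the generic point of $Q$. Then $L=k(\lambda)$ is a difference field under $\sigma(\lambda)=P^{-1}\lambda$.

Extend the $w_i$ to $L$-derivations of $L(X)$, and put
$$v=\sum_i\lambda_iw_i.$$
This derivation is nonzero on $K$. It commutes with $\sigma$, since it kills $L$ and, for $h\in K$,
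$$\sigma(vh)=\sum_i\sigma(\lambda_i)(\sigma_*w_i)(\sigma h)=\sum_i\bigl(P\sigma(\lambda)\bigr)_i\,w_i(\sigma h)=v(\sigma h).$$

Put $\Omega=L(X)((t))$ and $T=\exp(tv)$. Let $a_0\in X(K)$ be the generic point, and put $a_j=T^ja_0$. By (C), the solutions $a_0,a_1,a_2,a_3$ are distinct. By $(C_4)$ they are independent.

**Their isotropy algebras.** Let
$$\mathfrak h_j=\Bigl\{\xi\in\Omega^s:\ \sum_i\xi_i\,(w_iz_\alpha)(a_j)=0\ \text{ for }\alpha=1,\dots,d\Bigr\}.$$
This is the space of elements of $\Omega\otimes_k\mathfrak g$ that vanish at $a_j$. It is defined over $k(a_j)$ and has codimension at most $d$, so it is nonzero. A nonzero vector field does not vanish at a generic point. Thus, for a field $k\subseteq B\subseteq\Omega$,
$$\mathfrak h_j\cap B^s=0\quad\text{whenever $a_j$ is generic over $B$.}\tag{2}$$

Let $u=\exp(t\operatorname{ad}v)\in\mathrm{GL}_s(\Omega)$. Since $(\operatorname{ad}v)^3=0$, the entries of $u$ lie in $k[t\lambda]$, and $(u-1)^3=0$. With $T$ acting on $\Omega^s$ coordinatewise, we claim that
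$$\mathfrak h_j=T^j\mathfrak h_0=u^{-j}\mathfrak h_0.\tag{3}$$

The first equality is immediate from the definition. For the second, let the $w_i$ act coefficientwise on $\Omega$ and put $D_\xi=\sum\xi_iw_i$. Then $D_\xi=0$ exactly when $\xi\in\mathfrak h_0$. The identity $e^{tv}we^{-tv}=e^{t\operatorname{ad}v}w$ gives
$$T^jD_\xi T^{-j}=D_{u^jT^j\xi}.$$
Hence $u^jT^j\mathfrak h_0=\mathfrak h_0$, which proves (3).

**The cone $Q$ has dimension less than $3d$.** Let $\xi\in\mathfrak h_0\cap\mathfrak h_1\cap\mathfrak h_2$. By (3), the vectors $\xi,u\xi,u^2\xi$ lie in $\mathfrak h_0$. So does
$$u^3\xi=3u^2\xi-3u\xi+\xi,$$
and therefore $\xi\in\mathfrak h_3$.

Thus $\mathfrak h_0\cap\mathfrak h_1\cap\mathfrak h_2$ is a subspace of $\mathfrak h_3$ defined over $k(a_0,a_1,a_2)$. It is zero by (2), so $s\le3d$. Moreover $\mathfrak g$ is not abelian, for otherwise $u=1$ and this intersection would be $\mathfrak h_0\neq0$. Hence $\dim Q<s\le3d$.

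**The four solutions are dependent.** Put $E=k(a_0,t\lambda)$, a small difference subfield of $\Omega$. Since $Q$ is a cone, $t\lambda$ lies on $Q$. Therefore
$$\operatorname{trdeg}(E/k)\le d+\dim Q<4d.$$

The reduced row echelon basis of $\mathfrak h_0$ has entries in $K$. By (2), some entry $f$ is not in $k$. The corresponding entry for $\mathfrak h_j=T^j\mathfrak h_0$ is $f(a_j)$. But $\mathfrak h_j=u^{-j}\mathfrak h_0$ is defined over $E$, so $f(a_j)\in E$.

By Lemma 1, applied to $f\in k(X)\setminus k$, every $a_j$ is algebraic over $E$. So $k(a_0,a_1,a_2,a_3)$ has transcendence degree less than $4d$. This contradicts independence. ∎

**Proof of the Theorem.** Suppose that $(C_4)$ holds and some $(C_n)$ fails. Propositions 3 and 4 then produce a Lie algebra that Proposition 6 forbids. ∎

## 7. Complements

### Minimality

Freitag's model-theoretic formulation [F, Theorem 5.5] adds that under $(C_4)$ the generic type is minimal. This means that over any algebraically closed difference field $E=\sigma(E)$, a solution $a\notin X(E)$ is generic.

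This follows at once. Iterating (A) gives $n$ distinct copies of $a$ over $E$, and they are independent by $(C_n)$. The locus of $a$ over $E$ is defined over a field of some finite transcendence degree $e$ over $k$. If that locus were proper, we would have $nd\le e+n(d-1)$ for all $n$, which is false.

### Four is optimal in every dimension

Freitag [F, §5.3] asks whether four can be replaced by three. He points to Riccati equations in dimension one and reports no example in higher dimension. Crediting Jaoui, he notes that an example of dimension $d$ would involve the fixed field of $\sigma^d$. The generic Riccati equation for $\sigma^d$ provides one.

**Proposition 7.** *For every $d\ge1$ there is a $\sigma$-variety of dimension $d$, over a suitable $(k,\sigma)$, that satisfies $(C_3)$ but not $(C_4)$.*

*Proof.* Let $g_i$, $i\in\mathbb Z$, be independent generic points of $\mathrm{PGL}_2$ over $\mathbb Q$. Let $k$ be the algebraic closure of the field they generate, with an automorphism $\sigma$ such that $\sigma(g_i)=g_{i+1}$. Take
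$$X=(\mathbb P^1)^d,\qquad\phi(y_0,\dots,y_{d-1})=(y_1,\dots,y_{d-1},g_0y_0).$$

Consider three distinct solutions, in a difference field on which $\sigma$ is bijective. A solution is determined by its first coordinate, so their first coordinates are distinct. Let $h_0\in\mathrm{PGL}_2$ send $0,1,\infty$ to these coordinates, and put $h_i=\sigma^i(h_0)$. Then $h_{i+d}=g_ih_i$.

We claim that the $h_i$ are independent generic points over $\mathbb Q$. Otherwise some block of $l$ consecutive $h_i$ has transcendence degree at most $3l-1$. By shifting, so does every such block. Then $h_0,\dots,h_{ml-1}$ generate a field of transcendence degree at most $m(3l-1)$. This field contains $g_0,\dots,g_{ml-d-1}$, so $3(ml-d)\le m(3l-1)$. That fails for $m>3d$.

For every $m\geq 0$, the tuples
$$(h_{-m},\dots,h_{m+d})\quad\text{and}\quad(g_{-m},\dots,g_m,h_0,\dots,h_{d-1})$$
have the same length and generate the same field. Hence $(h_0,\dots,h_{d-1})$ is generic in $\mathrm{PGL}_2^d$ over $k$. So the three solutions are independent, and $(C_3)$ holds.

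Finally, $(h_0(2),\dots,h_{d-1}(2))$ is a fourth solution, rational over the first three. So $(C_4)$ fails. ∎
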